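\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\title{A short proof of modified scattering for abstract wave equations
with time-dependent dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{expl}{Example}
\DeclareMathOperator{\Ker}{Ker}
\def\Dom{\mathcal D}
\def\d{\mathrm d}
\def\R{\mathbb R}
\numberwithin{equation}{section}
\begin{document}
\maketitle

\begin{abstract}
  A theorem of J.~Wirth [Adv. Differential Equ., 12(10):1115--1133, 2007] states
  that solutions of a weakly damped abstract wave equation approach free waves
  once they are divided by an explicit decay function.

  We give a short proof, based on one application of Duhamel's formula and one of
  Gronwall's inequality. It treats all coefficients at once, and shows that the
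  hypothesis which keeps $tb(t)$ away from $1/2$ can be dropped.
\end{abstract}

\section{Introduction}
\label{sec1}
Throughout, $A\geq0$ is a self-adjoint operator in a separable Hilbert space $H$,
and $\Lambda=\sqrt A$. We study the large-time relation between the damped problem
\begin{equation}\label{eq:CP}
  u''+2b(t)u'+Au=0,\qquad u(0)=u_1,\quad u'(0)=u_2,
\end{equation}
and the free problem
\begin{equation}\label{eq:free}
  v''+Av=0,\qquad v(0)=v_1,\quad v'(0)=v_2.
\end{equation}
The real coefficient $b\in C^1[0,\infty)$ is subject to
\begin{description}
\item[(A1)] $b(t)\geq0$,
\item[(A2)] $|b(t)|\leq C_1\langle t\rangle^{-1}$ and
  $|b'(t)|\leq C_2\langle t\rangle^{-2}$, where $\langle t\rangle=\sqrt{1+t^2}$,
\end{description}
and we put
\[
  \lambda(t)=\exp\Big(\int_0^tb(s)\,\d s\Big),\qquad
  \overline\mu=\limsup_{t\to\infty}tb(t),\qquad
  \underline\mu=\liminf_{t\to\infty}tb(t).
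\]

Solutions are measured in the energy space $E$, the completion of
$(\Dom(\Lambda)\ominus\Ker\Lambda)\times H$ in the norm
$\|(u_1,u_2)\|_E=\|(\Lambda u_1,u_2)\|_{H\times H}$. Data are taken from the
modified energy space $E^{(\gamma)}$, $\gamma\geq0$. It consists of the pairs with
$u_1,u_2\perp\Ker\Lambda$ and
\begin{equation}\label{eq:Egamma}
  \|(u_1,u_2)\|_{E^{(\gamma)}}^2
  =\|(1+\Lambda^{-1})^\gamma(1+\Lambda)u_1\|^2+\|(1+\Lambda^{-1})^\gamma u_2\|^2<\infty.
\end{equation}
For injective $A$ we have $E^{(0)}=\Dom(\Lambda)\times H$. The result to be
reproved is the following.

\begin{thm}[Wirth, {\cite[Theorem 3.1]{Wir07}}]\label{thm1}
  Suppose that (A1) and (A2) hold and that
  \begin{equation}\label{eq:cases}
    \overline\mu<\tfrac12\qquad\text{or}\qquad\underline\mu>\tfrac12.
  \end{equation}
  Let $\gamma\geq0$ and $\gamma>\overline\mu-1$. Then there is a bounded injective
  operator $W_+:E^{(\gamma)}\to E$ with the following property. If $u$ solves
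  \eqref{eq:CP} with $(u_1,u_2)\in E^{(\gamma)}$ and $v$ solves \eqref{eq:free}
  with $(v_1,v_2)=W_+(u_1,u_2)$, then
  \begin{equation}\label{eq:scatt}
    \|\lambda(t)(u,u')-(v,v')\|_E\to0,\qquad t\to\infty.
  \end{equation}
\end{thm}

\begin{rem}
  In \cite{Wir07} the weights on $u_1$ and $u_2$ are $[\Lambda]^{-\gamma-1}\Lambda$
  and $[\Lambda]^{-\gamma}$, where $[\Lambda]=\min(\Lambda,N)$ for a fixed $N>0$.
  Since $1/\min(k,N)$ and $1+1/k$ are comparable for $k>0$, this gives the same
  space as \eqref{eq:Egamma}, with an equivalent norm. The exponent is written
  there as $\max(\overline\mu^+-1,0)$ with an arbitrary
  $\overline\mu^+>\overline\mu$, which is the range stated above.
\end{rem}

Our argument never uses \eqref{eq:cases}. The only link it needs between $b$ and
$\gamma$ is
\begin{description}
\item[(A3)] $\gamma\geq0$, and $tb(t)\leq1+\gamma$ for all sufficiently large $t$.
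\end{description}
Every $\gamma$ allowed in Theorem~\ref{thm1} satisfies (A3). So that theorem is
contained in the next one, which is proved as Theorem~\ref{thm:main} below.

\begin{thm}\label{thm2}
  The conclusion of Theorem~\ref{thm1} holds under (A1), (A2) and (A3).
\end{thm}

\begin{expl}\label{ex:gap}
  The coefficient
  \[
    b(t)=\frac{2+\sin\log(1+t)}{4(1+t)}
  \]
  has $\underline\mu=\frac14$ and $\overline\mu=\frac34$. It violates
  \eqref{eq:cases}, but Theorem~\ref{thm2} applies with $\gamma=0$.\hfill$\square$
\end{expl}

The proof in \cite{Wir07} builds on \cite{Wir06}. It applies the spectral theorem
and splits the phase space along $t\Lambda\approx1$. In the dissipative zone it
solves Volterra equations by Neumann series, with a separate kernel estimate for
each alternative in \eqref{eq:cases}. In the hyperbolic zone it diagonalises
twice, chooses a large zone constant to invert the second diagonaliser, and sums a
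Peano--Baker series. Later treatments of the dissipative zone use Levinson-type
theorems on asymptotic integration, see Nunes do Nascimento and Wirth \cite{NW14}
and Wirth \cite{Wir15}. In \cite[Section 5.3]{Wir15} dispersive estimates are
derived for non-negative symbol-like coefficients without the restriction
$\overline\mu<\frac12$.

Closest to this note in method is the work of Ghisi and Gobbino \cite{GG24}. They
bound the energy from above for oscillating coefficients of size $1/t$, using
polar coordinates at high frequencies and elementary energy estimates at low
frequencies. Hirosawa and Nakajima develop their method, and
\cite[Proposition 3.1(ii)]{HN25} is a low-frequency inequality of the same shape
as our Lemma~\ref{lem:diss}, with $(1+t)^{-m}$ in place of $\lambda^{-2}(t)$. We
claim no priority for that inequality. The substitution $w=\lambda u$ used at
high frequencies is Liouville's, and its combination with Gronwall's inequality is
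classical asymptotic integration, cf.\ \cite[Chapters X and XI]{Har64}. Inui and
Mizutani \cite{IM20} use this substitution to study scattering and its rate for
the model coefficient $\mu/(1+t)$. For that model see also \cite{Wir05}.

The contribution of this note is to show that such elementary tools give the whole
of Theorem~\ref{thm1}. From \cite{Wir07} we keep the spectral reduction and the
two zones. In the dissipative zone we subtract the zero-frequency solution and use
only that the energy does not increase. This replaces both Volterra arguments and
makes \eqref{eq:cases} unnecessary. In the hyperbolic zone the substitution
$w=\lambda u$ replaces the diagonalisation, and no zone constant has to be chosen.
Apart from the spectral theorem, no cited result is used in the proofs.

Section~\ref{sec2} contains the estimates for a single frequency. In
Section~\ref{sec3} we integrate them to obtain the main theorem and draw some
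consequences. Section~\ref{sec4} gives examples.

\section{Representation of solutions}
\label{sec2}
By the spectral theorem \cite[Theorem VIII.4]{RS80} we may assume that
$H=L^2(X,\d\nu)$ and that $\Lambda$ is multiplication by a measurable function
$\Lambda(\xi)\geq0$. Put $X_+=\{\Lambda(\xi)>0\}$. The map
$J(u_1,u_2)=(\Lambda u_1,u_2)$ extends to a unitary operator from $E$ onto
$L^2(X_+)\times L^2(X)$, and both Cauchy problems are solved separately for each
$\xi$. Data in $E^{(\gamma)}$ vanish outside $X_+$, and so do their solutions.

Fix $\xi\in X_+$, write $k=\Lambda(\xi)>0$, and drop $\xi$ from the notation. Then
$u''+2bu'+k^2u=0$, that is,
\begin{equation}\label{eq:system}
  U'=\begin{pmatrix}0&k\\-k&-2b(t)\end{pmatrix}U,\qquad
  U=\begin{pmatrix}ku\\u'\end{pmatrix}.
\end{equation}
In the Euclidean norm we have
\begin{equation}\label{eq:energy}
  \frac{\d}{\d t}|U|^2=-4b|u'|^2.
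\end{equation}
For $b=0$ the propagator is the rotation
\[
  \mathcal E_0(t)=\begin{pmatrix}\cos kt&\sin kt\\-\sin kt&\cos kt\end{pmatrix}.
\]
We call $kt\leq1$ the \emph{dissipative zone} and $kt\geq1$ the \emph{hyperbolic
zone}. Unless stated otherwise, the constants in $\lesssim$ and $\sim$ depend only
on $b$ and $\gamma$.

\subsection{Estimates in the dissipative zone}

\begin{lem}\label{lem:diss}
  Under (A1), for all $t\geq0$,
  \[
    |U(t)|\leq k|u_1|+\Big(\frac1{\lambda^2(t)}
    +k\int_0^t\frac{\d s}{\lambda^2(s)}\Big)|u_2|.
  \]
\end{lem}
\begin{proof}
  At frequency zero the velocity would be $u_2/\lambda^2$. Subtracting it, we find
  that $Z=U-(0,u_2/\lambda^2)^T$ solves
  \[
    Z'=\begin{pmatrix}0&k\\-k&-2b\end{pmatrix}Z
    +\begin{pmatrix}ku_2/\lambda^2\\0\end{pmatrix},\qquad
    Z(0)=\begin{pmatrix}ku_1\\0\end{pmatrix}.
  \]
  By \eqref{eq:energy} the forward propagator of \eqref{eq:system} is a
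  contraction. Duhamel's formula therefore gives
  $|Z(t)|\leq k|u_1|+k|u_2|\int_0^t\lambda^{-2}(s)\,\d s$.
\end{proof}

The next lemma concerns the coefficient alone.

\begin{lem}\label{lem:lambda}
  Under (A1) and (A3) there is $K\geq1$ such that, for all $t\geq0$,
  \[
    \lambda(t)\leq K(1+t)^{1+\gamma},\qquad
    \lambda(t)\int_0^t\frac{\d s}{\lambda^2(s)}\leq2Kt(1+t)^\gamma.
  \]
\end{lem}
\begin{proof}
  By (A3) the positive part of $b(t)-(1+\gamma)/(1+t)$ is $O(t^{-2})$, hence
  integrable. Denoting its integral by $\log K$, we get
  \[
    \frac{\lambda(t)}{\lambda(s)}\leq K\Big(\frac{1+t}{1+s}\Big)^{1+\gamma},
    \qquad0\leq s\leq t.
  \]
  The choice $s=0$ gives the first bound. For $s>0$ the right-hand side is at most
  $K(1+t)^\gamma t/s$. As $\lambda\geq1$, it follows that
  $1/\lambda(s)\leq\min(1,r/s)$ with $r=Kt(1+t)^\gamma/\lambda(t)$. The second
  bound now follows from $\int_0^\infty\min(1,r/s)^2\,\d s=2r$.
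\end{proof}

\subsection{Estimates in the hyperbolic zone}

\begin{lem}\label{lem:hyp}
  Under (A2) the limit $V=\lim_{t\to\infty}\lambda(t)\mathcal E_0(-t)U(t)$ exists,
  and for $t\geq1/k$
  \begin{equation}\label{eq:hyp}
    \lambda(t)|U(t)|\sim|V|,\qquad
    |\lambda(t)U(t)-\mathcal E_0(t)V|\lesssim\frac{|V|}{kt}.
  \end{equation}
  The constants depend only on $C_1$ and $C_2$.
\end{lem}
\begin{proof}
  The function $w=\lambda u$ solves $w''+k^2w=qw$ with $q=b'+b^2$. By (A2),
  $|q|\leq Q/t^2$ with $Q=C_1^2+C_2$. Hence $Y=\mathcal E_0(-t)(kw,w')^T$ satisfies
  \[
    Y'=\mathcal E_0(-t)\begin{pmatrix}0\\qw\end{pmatrix},\qquad
    |Y'|\leq\frac Q{kt^2}\,|Y|.
  \]
  Since $\int_{1/k}^\infty(kt^2)^{-1}\d t=1$, Gronwall's inequality, forwards and
  backwards in time, gives $|Y(t)|\leq e^Q|Y(s)|$ for all $s,t\geq1/k$. So $Y'$ is
  integrable, $Y$ has a limit $V$, and
  \[
    |Y(t)|\sim|V|,\qquad|Y(t)-V|\lesssim\frac{|V|}{kt},\qquad t\geq1/k.
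  \]
  To return to $U$, note that $w'=\lambda u'+bw$, and that $|kw|$ is bounded both
  by $|Y|$ and by $\lambda|U|$. Therefore
  \[
    |\mathcal E_0(t)Y-\lambda U|=|bw|\leq\frac{C_1}{kt}\min(|Y|,\lambda|U|).
  \]
  For $kt\geq1$ this shows that each of $|Y|$ and $\lambda|U|$ is at most $1+C_1$
  times the other. Both parts of \eqref{eq:hyp} follow, and the second one
  identifies $V$ with the limit in the statement.
\end{proof}

\subsection{Combination of the estimates}
Put
\[
  D_\gamma=(1+1/k)^\gamma\big((1+k)|u_1|+|u_2|\big).
\]
As a function of $\xi$ it satisfies
$\|D_\gamma\|_{L^2(X_+)}\sim\|(u_1,u_2)\|_{E^{(\gamma)}}$.

\begin{thm}\label{thm:bound}
  Under (A1)--(A3), uniformly in $\xi\in X_+$,
  \begin{equation}\label{eq:bound}
    |V|+\sup_{t\geq0}\lambda(t)|U(t)|\lesssim D_\gamma.
  \end{equation}
  In particular,
  $\|(u,u')\|_E\lesssim\lambda(t)^{-1}\|(u_1,u_2)\|_{E^{(\gamma)}}$.
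\end{thm}
\begin{proof}
  For $t\leq1/k$, Lemmas~\ref{lem:diss} and~\ref{lem:lambda} give
  \[
    \lambda(t)|U(t)|\leq Kk(1+t)^{1+\gamma}|u_1|
    +\big(1+2Kkt(1+t)^\gamma\big)|u_2|\leq3KD_\gamma.
  \]
  For $t\geq1/k$, Lemma~\ref{lem:hyp} gives
  $\lambda(t)|U(t)|\sim|V|\sim\lambda(1/k)|U(1/k)|\leq3KD_\gamma$.
\end{proof}

\section{Scattering theorems}
\label{sec3}

\begin{thm}\label{thm:main}
  Suppose that (A1)--(A3) hold. For $(u_1,u_2)\in E^{(\gamma)}$ let $V(\xi)$ be the
  limit from Lemma~\ref{lem:hyp} on $X_+$, and zero elsewhere. Then
  $W_+(u_1,u_2)=J^{-1}V$ defines a bounded injective operator
  $W_+:E^{(\gamma)}\to E$, and \eqref{eq:scatt} holds for the free solution $v$
  with data $W_+(u_1,u_2)$.
\end{thm}
\begin{proof}
  As a pointwise limit, $V$ is measurable in $\xi$ and linear in the data. By
  \eqref{eq:bound}, $W_+$ is well defined and bounded. Moreover,
  \[
    \|\lambda(t)(u,u')-(v,v')\|_E^2
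    =\int_{X_+}|\lambda(t)U(t,\xi)-\mathcal E_0(t,\xi)V(\xi)|^2\,\d\nu(\xi).
  \]
  The integrand tends to zero by Lemma~\ref{lem:hyp}. By \eqref{eq:bound} it is
  bounded by a fixed multiple of the integrable function $D_\gamma^2$. Dominated
  convergence gives \eqref{eq:scatt}.

  If $V(\xi)=0$ at a point $\xi\in X_+$, then $U(t,\xi)=0$ for large $t$ by
  \eqref{eq:hyp}. Uniqueness for \eqref{eq:system} yields $u_1(\xi)=u_2(\xi)=0$.
  Hence $W_+$ is injective.
\end{proof}

This completes the proof of Theorems~\ref{thm1} and~\ref{thm2}. The same estimates
give the two-sided energy bound of \cite[Corollary 3.2]{Wir07} and a rate of
convergence.

\begin{cor}\label{cor:rate}
  In the setting of Theorem~\ref{thm:main} the following hold.
  \begin{enumerate}
  \item For non-zero data, $\|(u,u')\|_E\sim1/\lambda(t)$ on $[0,\infty)$, with
    constants depending on the data.
  \item For $0\leq\delta\leq1$ and data in $E^{(\gamma+\delta)}$,
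    \[
      \|\lambda(t)(u,u')-(v,v')\|_E
      \lesssim(1+t)^{-\delta}\|(u_1,u_2)\|_{E^{(\gamma+\delta)}}.
    \]
  \end{enumerate}
\end{cor}
\begin{proof}
  The function $\lambda(t)\|(u,u')\|_E$ is continuous and tends to
  $\|W_+(u_1,u_2)\|_E>0$. It has no zero, by uniqueness for \eqref{eq:system}. This
  proves the first claim. By \eqref{eq:hyp} and \eqref{eq:bound},
  \[
    |\lambda U-\mathcal E_0V|\lesssim\min\Big(1,\frac1{kt}\Big)D_\gamma
    \leq\Big(\frac{1+1/k}{1+t}\Big)^\delta D_\gamma
    =\frac{D_{\gamma+\delta}}{(1+t)^\delta},
  \]
  and the second claim follows by integration.
\end{proof}

When $A$ is strictly positive the sign of $b$ is irrelevant, and we recover
\cite[Theorem 3.3]{Wir07}.

\begin{cor}\label{cor:gap}
  Suppose that $A\geq c^2$ for some $c>0$ and that (A2) holds. Then $W_+$ is an
  isomorphism of $E$, and
  \[
    \|\lambda(t)(u,u')-(v,v')\|_E\leq\frac C{1+t}\|(u_1,u_2)\|_E,\qquad t\geq0,
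  \]
  where $C$ depends only on $b$ and $c$.
\end{cor}
\begin{proof}
  In this proof constants may depend on $c$. The dissipative zone lies in
  $t\leq1/c$. There $\lambda(t)\sim1$, and $|U(t)|\sim|U(0)|$ by
  \eqref{eq:energy}. Lemma~\ref{lem:hyp} then gives $|V|\sim|U(0)|$. So the
  $2\times2$ matrices $U(0)\mapsto V$ and their inverses are bounded uniformly in
  $\xi$. Finally,
  $|\lambda U-\mathcal E_0V|\lesssim\min(1,1/(kt))|U(0)|\lesssim|U(0)|/(1+t)$.
\end{proof}

\begin{rem}
  If $b$ satisfies (A2) on all of $\R$, Corollary~\ref{cor:gap} applied to $u(-t)$
  and the coefficient $-b(-t)$ gives the operator $W_-$ for $t\to-\infty$.
\end{rem}

\section{Applications}
\label{sec4}
We close with three concrete cases.

\begin{expl}
  For $A=-\Delta$ in $L^2(\R^n)$ we have $E^{(0)}=H^1\times L^2$. Suppose that (A1)
  and (A2) hold and that $tb(t)\leq1$ for large $t$, as in Example~\ref{ex:gap}.
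  Then \eqref{eq:scatt} holds for all data in $H^1\times L^2$, and every non-zero
  solution obeys
  \[
    \|\nabla u(t)\|_2^2+\|u_t(t)\|_2^2\sim\lambda^{-2}(t)
  \]
  with constants depending on the data.
\end{expl}

\begin{expl}
  Keep $A=-\Delta$ and let $b(t)=\mu/(1+t)$ with $\mu>1$, so that
  $\lambda(t)=(1+t)^\mu$. Then (A3) admits the endpoint $\gamma=\mu-1$. To see that
  this exponent cannot be lowered, take $u_2=0$. At each frequency,
  Lemma~\ref{lem:diss} gives $|u(t)|\leq|u_1|$. Since
  $(\lambda^2u')'=-k^2\lambda^2u$ and $\lambda$ increases, we get
  $|u'(t)|\leq k^2t|u_1|$, and hence $|u(1/k)|\geq|u_1|/2$. By \eqref{eq:hyp},
  \[
    |V|\gtrsim k\lambda(1/k)|u_1|=D_{\mu-1}.
  \]
  Thus $\|W_+(u_1,0)\|_E\sim\|(u_1,0)\|_{E^{(\mu-1)}}$. Data concentrated near
  frequency zero show that $W_+$ is unbounded in the norm of $E^{(\gamma)}$ for
  $0\leq\gamma<\mu-1$.
\end{expl}

\begin{expl}
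  Corollary~\ref{cor:gap} covers the Klein--Gordon operator $1-\Delta$ in
  $L^2(\R^n)$ and the Dirichlet Laplacian of a bounded domain. In both cases every
  free wave of finite energy is the asymptotic profile of exactly one damped
  solution.
\end{expl}

\begin{thebibliography}{Wir15}

\bibitem[GG24]{GG24}
M.~Ghisi and M.~Gobbino,
\emph{Resonance effects for linear wave equations with scale invariant oscillating
damping}, arXiv:2312.15531.

\bibitem[Har64]{Har64}
P.~Hartman, \emph{Ordinary Differential Equations}, Wiley, New York, 1964.

\bibitem[HN25]{HN25}
F.~Hirosawa and D.~Nakajima,
\emph{On the energy decay estimates for the weak dissipative wave equations with
oscillating coefficient}, arXiv:2505.07390.

\bibitem[IM20]{IM20}
T.~Inui and H.~Mizutani,
\emph{Scattering and asymptotic order for the wave equations with the
scale-invariant damping and mass}, arXiv:2004.03832.

\bibitem[NW14]{NW14}
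W.~Nunes do Nascimento and J.~Wirth,
\emph{Wave equations with mass and dissipation}, arXiv:1408.0737.

\bibitem[RS80]{RS80}
M.~Reed and B.~Simon,
\emph{Methods of Modern Mathematical Physics I: Functional Analysis}, revised
edition, Academic Press, New York, 1980.

\bibitem[Wir05]{Wir05}
J.~Wirth, \emph{Modified scattering for a wave equation with weak dissipation},
arXiv:math/0509229.

\bibitem[Wir06]{Wir06}
J.~Wirth, \emph{Wave equations with time-dependent dissipation I. Non-effective
dissipation}, J. Differential Equations 222 (2006), 487--514.

\bibitem[Wir07]{Wir07}
J.~Wirth, \emph{Scattering and modified scattering for abstract wave equations with
time-dependent dissipation}, Adv. Differential Equations 12 (2007), 1115--1133;
arXiv:math/0606015. Statement numbers refer to the arXiv version.

\bibitem[Wir15]{Wir15}
J.~Wirth, \emph{On $t$-dependent hyperbolic systems. Part 2}, arXiv:1508.02635.

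\end{thebibliography}
\end{document}
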